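\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{\textbf{Entwining Yang--Baxter maps of NLS type for reductive groups and the integrability of their transfer maps}}
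\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the entwining Yang--Baxter maps defined by Darboux matrices of nonlinear Schr\"odinger (NLS) and derivative NLS (DNLS) type with values in a complex reductive group of any rank. We prove that their transfer maps are Liouville integrable for any number of sites and any mixture of regular and degenerate Darboux matrices, also when the spectrum of the monodromy matrix provides too few invariants. The result applies to every Hermitian symmetric space. It gives integrable vector versions of the four-dimensional maps of Konstantinou-Rizos and Papamikos, and it confirms their conjecture on a non-involutive DNLS map.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 16T25, 37J70, 35Q55.

\noindent\textbf{Keywords:} Entwining Yang--Baxter maps, transfer maps, Darboux transformations, Liouville integrability, Hermitian symmetric spaces.

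\section{Introduction}
The subject of this paper is the dynamics generated by birational solutions of the entwining Yang--Baxter equation
\begin{equation}\label{EYB}
S^{12}\circ R^{13}\circ T^{23}=T^{23}\circ R^{13}\circ S^{12}.
\end{equation}
Such solutions come from refactorisations of products of different Lax matrices \cite{KP1}. Like ordinary Yang--Baxter maps, they generate transfer maps \cite{Ves}, which preserve the spectrum of a monodromy matrix. The Sklyanin bracket often shows that the spectral invariants are in involution \cite{KP2,RV}. It does not show that there are enough of them (see the discussion in \cite{Kou}), and in higher rank there may be too few.

Konstantinou-Rizos and Papamikos \cite{KRP} constructed two solutions of \eqref{EYB} from $2\times2$ Darboux matrices of the NLS and DNLS equations, and studied the Liouville integrability of the resulting four-dimensional maps. They proposed vector generalisations as an open problem, pointing out the possible shortage of invariants, and they conjectured the integrability of a further DNLS map. Later work gave Grassmann extensions \cite{AP}, Yang--Baxter maps on division rings \cite{KRN} and scalene maps \cite{KRK}. The vector Adler--Yamilov map \cite{Adl,KRM} was proved to be Liouville integrable in dimension eight in \cite{AKP}, where it is remarked that the argument extends to all dimensions. That result concerns two sites and regular Darboux matrices.

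Here we treat all reductive groups, Darboux matrices of any degree, and chains of any length. Our main results are Theorems \ref{thm:NLS} and \ref{thm:DNLS}: \emph{all transfer maps are Liouville integrable}. In the NLS case there is no condition on the parameters. In the DNLS case there are two conditions, which hold for the entwining maps of \cite{KRP} and for their analogues on every Hermitian symmetric space.

Several ingredients are known from representation theory. In the NLS case our varieties of Darboux matrices are open parts of multi-point versions of the generalised affine Grassmannian slices of \cite{BFN}, and their coordinates go back to \cite{GKLO}. The multiplication of slices and its Poisson property were studied in \cite{BFN,KPW}. Twisted traces are the Hamiltonians of multiplicative Hitchin systems \cite{HM,EP,FP}, which are known to be integrable for a regular semisimple framing at infinity \cite{EP}; for shifted Yangians they were studied in \cite{KrR}. Taking limits of commutative algebras is a familiar device for Bethe subalgebras \cite{IR}. We prove what we need of this material directly. The new steps are the passage to the transfer dynamics with an arbitrary twist, including the trivial one, and a reduction by a unipotent group which settles the DNLS case.

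Section 2 contains the definitions. In Section 3 we solve the refactorisation problems, and in Section 4 we prove integrability. Section 5 gives explicit maps and the proof of the conjecture of \cite{KRP}. We close in Section 6 with some open questions.

\section{Preliminaries}
\subsection{Entwining Yang--Baxter maps and transfer maps}
Let $X_1,\dots,X_\ell$ be irreducible varieties whose points $x\in X_i$ are matrices $L_i(x)$ depending on a spectral parameter $z$. Suppose that the refactorisation problem
\begin{equation}\label{Lax}
L_i(u)L_j(v)=L_j(y)L_i(x)
\end{equation}
defines a birational map $R_{ij}:(x,y)\mapsto(u,v)$ of $X_i\times X_j$. The triple $(S,R,T)=(R_{12},R_{13},R_{23})$ is called \emph{entwining} if it satisfies \eqref{EYB}. We allow the $X_i$ to be different varieties, as in \cite{KRK}. The \emph{transfer maps} \cite{Ves} of the chain $X_1\times\dots\times X_\ell$ are
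\begin{equation}\label{transfer}
\cT_i=R_{i,i+1}\circ\dots\circ R_{i\ell}\circ R_{i1}\circ\dots\circ R_{i,i-1}.
\end{equation}
In terms of the monodromy matrix $L_1\cdots L_\ell$, the map $\cT_i$ moves $L_i$ to the left end, carries it over to the right end, and moves it back to its place. For $\ell=2$ we have $\cT_1=R_{12}$.

\subsection{Liouville integrability}
Consider an irreducible variety of dimension $D$ with a rational Poisson bracket of generic rank $2k$. A family of birational Poisson maps is \emph{Liouville integrable} if it has $D-k$ common rational invariants which are functionally independent and in involution. A field of functions is called \emph{involutive} if any two of its elements are in involution.

\subsection{Darboux matrices}
Let $G$ be a connected complex reductive group with simply connected derived group, for example $GL_{r+1}$. We fix a faithful representation, a maximal torus $H$ and opposite maximal unipotent subgroups $U_\pm$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\mathsf e_{\pm j}(t)$ the corresponding root subgroups. Choose characters $\omega_j$ of $H$ with $\omega_j(\alpha_k^\vee)=\delta_{jk}$. In the irreducible representation of highest weight $\omega_j$, let $\chi_j$ be the trace and $\Delta_j$ the diagonal matrix element of the highest vector. For $GL_{r+1}$ the $\Delta_j$ are the leading principal minors.

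On the open set $G^\circ=\{\Delta_1\cdots\Delta_r\ne0\}$ we have the Gauss decomposition
\[
g=g_-g_0g_+,\qquad g_\pm\in U_\pm,\quad g_0\in H,\qquad \Delta_j(g)=\omega_j(g_0).
\]
We put $h_s=s^{-2\rho^\vee}\in H$, where $2\rho^\vee$ is the sum of the positive coroots. Thus $\alpha_j(h_s)=s^{-2}$ and $h_1=1$.

A Hermitian symmetric space is given by a cocharacter $\mu$ with $\alpha(\mu)\in\{0,1\}$ for all positive roots $\alpha$. Each compact Hermitian symmetric space arises in this way for a suitable $G$. Let $M$ be the centraliser of $\mu$, let $\fn_\pm$ be the eigenspaces of $\operatorname{ad}\mu$ with eigenvalues $\pm1$, and let $N_\pm=\exp\fn_\pm$. These two groups are abelian.

For $\zeta\in\mathbb P^1$, let $\cO_\zeta\subset\C(z)$ be the ring of functions regular at $\zeta$. For $\zeta\neq0,\infty$ we put $K_\zeta=G(\cO_\zeta)$. The two cases differ only at $0$ and $\infty$:
\begin{align*}
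&\text{NLS case:} && K_0=G(\cO_0), && K_\infty=\{g\in G(\cO_\infty):g(\infty)=1\};\\
&\text{DNLS case:} && K_0=\{g\in G(\cO_0):g(0)\in MN_-\}, && K_\infty=\{g\in G(\cO_\infty):g(\infty)\in N_+\}.
\end{align*}
We write $\fk_\zeta$ for the Lie algebra of $K_\zeta$, and $K_\zeta^\pm$, $K_\zeta^0$ for the subgroups of elements with values in $U_\pm$ and $H$.

A \emph{type} $\tau=(\nu,c)$ consists of an element $c\in H$ and dominant cocharacters $\nu_\zeta$, $\zeta\in\mathbb P^1$, almost all zero, such that
\[
\sum_\zeta\nu_\zeta=\sum_j m_j\alpha_j^\vee,\qquad m_j\in\mathbb Z_{\ge0}.
\]
We put $|\tau|=\sum m_j$, $\gamma_\infty=c\,z^{\nu_\infty}$, and $\gamma_\zeta=(z-\zeta)^{-\nu_\zeta}$ for finite $\zeta$. Types are added by adding the $\nu$'s and multiplying the $c$'s. Fix a finite set of \emph{marked} points containing $0$, $\infty$ and the support of $\nu$.

The set $X_\tau$ of \emph{Darboux matrices of type $\tau$} consists of all $L=L_-L_0L_+\in G(\C(z))$ such that:
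\begin{itemize}
\item[(i)] at each marked point, $L_\pm\in K_\zeta^\pm$ and $L_0\in\gamma_\zeta K_\zeta^0$;
\item[(ii)] at each unmarked point, $L\in K_\zeta$ and $\prod_j\Delta_j(L)$ has at most a simple zero.
\end{itemize}
Marking more points only replaces $X_\tau$ by a dense open subset, so we use one marked set for the types under discussion. The name is explained in Remark \ref{rem:Darboux}, and Section 5 identifies the matrices of \cite{KRP} as special cases.

\section{Solutions of the entwining Yang--Baxter equation}
The results of this section, apart from Remark \ref{rem:Darboux}, hold in both the NLS and the DNLS case.

\subsection{Coordinates on Darboux matrices}
\begin{lemma}\label{lem:K}
\begin{enumerate}
\item $\bigcap_\zeta K_\zeta=\{1\}$.
\item If $g\in K_\zeta$ and $g(\zeta)\in G^\circ$, then the Gauss factors of $g$ lie in $K_\zeta$.
\item If $h\in\gamma_\zeta K_\zeta^0$, then $hK_\zeta^-h^{-1}\subset K_\zeta^-$ and $h^{-1}K_\zeta^+h\subset K_\zeta^+$.
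\item Given $g_\zeta\in U_\pm(\C(z))$, almost all equal to $1$, there is a unique $g\in U_\pm(\C(z))$ with $g\in K_\zeta^\pm g_\zeta$ for all $\zeta$. The same holds for the cosets $g_\zeta K_\zeta^\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
A matrix regular on $\mathbb P^1$ is constant, and $N_+\cap MN_-=\{1\}$. This gives 1. Part 2 follows from the definition of $K_\zeta$, and part 3 from the dominance of $\nu_\zeta$.

For part 4, note that each root coordinate of an element of $K_\zeta^\pm$ must be regular at $\zeta$, and must vanish there for exactly one $\zeta$. This point is $0$ for the roots of $\fn_+$ in the DNLS case, and $\infty$ otherwise. There is a unique rational function with given principal parts and a given constant term at one point. So the coordinates of $g$ are determined by induction on the height of the root.
\end{proof}

\begin{proposition}\label{prop:coord}
The set $X_\tau$ is a smooth irreducible variety of dimension $2|\tau|$. It is parametrised by pairs $(w_{jl},y_{jl})$, $1\le j\le r$, $1\le l\le m_j$, taken up to permutations of the index $l$. Here the $w_{jl}$ are distinct unmarked points and $y_{jl}\in\C^*$.
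\end{proposition}
\begin{proof}
Let $L\in X_\tau$. By (i), the function $\Delta_j(L)$ has order $-\omega_j(\nu_\zeta)$ at each marked point. It has no other poles, so it has $m_j$ further zeros $w_{jl}$. Characters of $G$ take finite nonzero values on $L$ at unmarked points, and together with the $\omega_j$ they generate all characters of $H$. Therefore
\begin{equation}\label{L0}
L_0=c\prod_{\zeta\ne\infty}(z-\zeta)^{-\nu_\zeta}\prod_{j,l}(z-w_{jl})^{\alpha_j^\vee}.
\end{equation}

Let $w=w_{jl}$ and write $L_0=(z-w)^{\alpha_j^\vee}h$ with $h\in H(\cO_w)$. Since $\Delta_i(L(w))\neq0$ for $i\ne j$, near $w$ the matrix $L$ is a product of regular elements of $U_-$, of the Levi subgroup with roots $\pm\alpha_j$, and of $U_+$. Gauss decomposition in $SL_2$ then gives
\begin{equation}\label{cosets}
L_-\in K_w^-\,\mathsf e_{-j}\Big(\frac{y}{z-w}\Big),\qquad L_+\in\mathsf e_j\Big(\frac{y'}{z-w}\Big)K_w^+
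\end{equation}
for some numbers $y,y'$. Under \eqref{cosets}, $L$ is regular at $w$ if and only if the matrix
\[
\begin{pmatrix}z-w&\alpha_j(h)y'\\ y&\dfrac{1+\alpha_j(h)yy'}{z-w}\end{pmatrix}
\]
is regular there, that is, if and only if $\alpha_j(h(w))yy'=-1$. We put $y_{jl}=y$.

At all other points $L_\pm\in K_\zeta^\pm$. By Lemma \ref{lem:K}(4), the data $(w,y)$ determine $L_\pm$. Conversely, for arbitrary data, \eqref{L0}, \eqref{cosets} and Lemma \ref{lem:K}(4) produce a matrix satisfying (i) and (ii). Both constructions are algebraic.
\end{proof}

We shall use the following identities repeatedly. If $A$, $B$ and $C=A_+B_-$ have Gauss decompositions, then
\begin{equation}\label{product}
(AB)_-=A_-A_0C_-A_0^{-1},\qquad (AB)_0=A_0C_0B_0,\qquad (AB)_+=B_0^{-1}C_+B_0B_+.
\end{equation}
Suppose that $A$ and $B$ satisfy (i) at $\zeta$ for types $\sigma$ and $\sigma'$, and that $C(\zeta)\in G^\circ$. Then, by Lemma \ref{lem:K}(2,3), $AB$ satisfies (i) at $\zeta$ for the type $\sigma+\sigma'$.

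\begin{lemma}\label{lem:tangent}
Let $L\in X_\tau$. A variation $\delta L$ which lies in $\fk_\zeta L+L\fk_\zeta$ for every $\zeta$ is tangent to $X_\tau$.
\end{lemma}
\begin{proof}
Work over $\C[\varepsilon]/(\varepsilon^2)$. At each point, $L+\varepsilon\,\delta L=(1+\varepsilon\xi)L(1+\varepsilon\xi')$ with $\xi,\xi'\in\fk_\zeta$. This matrix is regular at unmarked points, and it satisfies (i) by \eqref{product}. The proof of Proposition \ref{prop:coord} applies over this ring and gives the variations of $w$ and $y$.
\end{proof}

\begin{remark}\label{rem:Darboux}
Take the NLS case with $\alpha(\nu_\infty)>0$ for all roots of $\fn_+$, and expand $L_\pm=1+L_\pm^{(1)}/z+\dots$ at infinity. For $p\in\fn_+$ and $q\in\fn_-$, the matrices
\[
U=z\mu+[\mu,L_+^{(1)}]+q,\qquad \tilde U=z\mu+[L_-^{(1)},\mu]+p
\]
are Lax matrices of the Fordy--Kulish NLS equation \cite{FK}. Since $(\Ad_{L_-}\mu)L=L(\Ad_{L_+}^{-1}\mu)$, Lemma \ref{lem:tangent} applies to $\tilde UL-LU$. So the Darboux equation $\partial_xL=\tilde UL-LU$ is a system of differential equations on $X_\tau$.
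\end{remark}

\subsection{Refactorisation problems}
\begin{proposition}\label{prop:mult}
For any types $\sigma,\sigma'$, matrix multiplication is a birational map $X_\sigma\times X_{\sigma'}\dashrightarrow X_{\sigma+\sigma'}$.
\end{proposition}
\begin{proof}
Choose $A\in X_\sigma$ and $B\in X_{\sigma'}$ with no common point $w_{jl}$. Conjugation by $H$ preserves $X_{\sigma'}$. Replace $B$ by $h_sBh_s^{-1}$ and let $s\to0$. Then $B_0$ is unchanged, $B_-\to1$ and $C\to A_+$. Hence, for small $s$, we have $C(\zeta)\in G^\circ$ at all marked points, and $AB$ satisfies (i). Moreover $\Delta_j(AB)\to\Delta_j(A)\Delta_j(B)$, so (ii) also holds for small $s$. These conditions are open, so multiplication is defined on a dense open set.

On this set \eqref{product} gives $A=(AB)_-A_0C_-^{-1}A_+$. Thus $AK_\zeta=(AB)_-\gamma_\zeta K_\zeta$ at each marked point, where $\gamma_\zeta$ refers to $\sigma$. At unmarked points $AK_\zeta=K_\zeta$. So $AB$ determines all the cosets $AK_\zeta$, and by Lemma \ref{lem:K}(1) it determines $A$. An injective morphism between irreducible complex varieties of equal dimension is birational.
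\end{proof}

\begin{theorem}\label{thm:YB}
For any types $\tau_1,\tau_2,\tau_3$, the refactorisation problems \eqref{Lax} with $X_i=X_{\tau_i}$ define birational maps $R_{ij}$, and the triple $(R_{12},R_{13},R_{23})$ is entwining.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:mult}, both sides of \eqref{Lax} are birational parametrisations of $X_{\tau_i+\tau_j}$. We now use the trifactorisation argument of \cite{KP1}. Each side of \eqref{EYB} sends $(x_1,x_2,x_3)$ to a solution of
\[
L_1(x_1')L_2(x_2')L_3(x_3')=L_3(x_3)L_2(x_2)L_1(x_1).
\]
The triple product is birational, so the two sides agree.
\end{proof}

By Proposition \ref{prop:mult}, the monodromy matrix identifies the chain $X_{\tau_1}\times\dots\times X_{\tau_\ell}$ birationally with $X_\tau$, where $\tau=\sum\tau_i$. Every splitting $\tau=\sigma+\sigma'$ defines a birational map of $X_\tau$,
\begin{equation}\label{Tsigma}
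\cT_\sigma:AB\longmapsto BA,\qquad A\in X_\sigma,\quad B\in X_{\sigma'}.
\end{equation}
The transfer map \eqref{transfer} is $\cT_{\tau_i}$. It is therefore enough to study the maps \eqref{Tsigma}.

\section{Integrability of the transfer maps}
From now on, $X_\tau$ and $K_\zeta$ refer to the NLS case, and $\widehat X_\tau$ denotes the DNLS variety of type $\tau$.

\subsection{Poisson structure}
Fix a nondegenerate invariant symmetric form $(\,,)$ on $\fg=\operatorname{Lie}G$, and use it to identify $\fg$ with its dual. The left and right gradients of a function $\varphi$ on $G$ are defined by
\[
(\nabla\varphi,\eta)=\tfrac{d}{dt}\varphi(e^{t\eta}g)\big|_{t=0},\qquad(\nabla'\varphi,\eta)=\tfrac{d}{dt}\varphi(ge^{t\eta})\big|_{t=0},
\]
so that $\nabla\varphi=\Ad_g\nabla'\varphi$. The Sklyanin bracket \cite{Skl} is
\begin{equation}\label{Sklyanin}
\{\varphi(L(z)),\psi(L(z'))\}=\frac{(\nabla\varphi,\nabla\psi)-(\nabla'\varphi,\nabla'\psi)}{z-z'},
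\end{equation}
where the gradients of $\varphi$ are taken at $L(z)$ and those of $\psi$ at $L(z')$. Its Jacobi identity follows from the classical Yang--Baxter equation for the rational $r$-matrix.

\begin{proposition}\label{prop:Poisson}
Formula \eqref{Sklyanin} defines a symplectic structure on $X_\tau$ with the following properties.
\begin{enumerate}
\item Multiplication $X_\sigma\times X_{\sigma'}\dashrightarrow X_{\sigma+\sigma'}$ is Poisson.
\item Conjugation by a constant matrix is Poisson whenever it maps $X_\tau$ birationally to itself.
\item For fixed $g\in G$, the functions $\chi_j(L(z)g)$, for all $j$ and $z$, are in involution.
\end{enumerate}
\end{proposition}
\begin{proof}
For an unmarked point $z'$, the Hamiltonian vector field of $\psi(L(z'))$ is
\begin{equation}\label{Ham}
\delta L(z)=\{L(z),\psi(L(z'))\}=\frac{\nabla\psi\,L(z)-L(z)\nabla'\psi}{z-z'}.
\end{equation}
It has no pole at $z=z'$, and Lemma \ref{lem:tangent} shows that it is tangent to $X_\tau$. Hence the bracket restricts to $X_\tau$.

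To prove nondegeneracy, take $\psi=\log\Delta_j$. Then $\nabla\psi=\Ad_{L_-(z')}\omega_j$ and $\nabla'\psi=\Ad_{L_+(z')}^{-1}\omega_j$, and \eqref{Ham} gives
\[
\delta L_0=0,\qquad L_-^{-1}\delta L_-=\frac{\Ad_{L_-(z)^{-1}L_-(z')}\omega_j-\omega_j}{z-z'}.
\]
The first equation shows that the $w$'s are in involution. Let $\beta_k(z)$ be the coordinate of $L_-$ along $-\alpha_k$; its residue at $w_{kl}$ is $y_{kl}$. The second equation gives
\[
\delta\beta_k(z)=(\alpha_k,\omega_j)\frac{\beta_k(z')-\beta_k(z)}{z-z'},\qquad\text{so}\qquad
\delta y_{kl}=\frac{(\alpha_k,\omega_j)\,y_{kl}}{z'-w_{kl}}.
\]
Comparing with \eqref{L0}, we find $\{w_{jl'},y_{kl}\}=\delta_{jk}\delta_{ll'}(\alpha_j,\omega_j)y_{jl}$. The Poisson matrix is therefore invertible.

For a function of $AB$, the right gradient in $A$ equals the left gradient in $B$. The corresponding terms of \eqref{Sklyanin} cancel, which proves 1. Part 2 follows from the invariance of the form. For $\varphi(L)=\chi_j(Lg)$ we have $\nabla'\varphi=\Ad_g\nabla\varphi$, which proves 3.
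\end{proof}

\subsection{Limits of invariants}
The missing invariants will come from the following lemma. It is a form of Abhyankar's inequality for valuations, and it is close to Ziglin's lemma \cite{Zig}.

\begin{lemma}\label{lem:limit}
Let $\cE$ be a finitely generated field over a field $\K\supset\C$, and let $s_0\in\C\cup\{\infty\}$. For a field $\K\subset\cF\subset\cE(s)$, let $\lim\cF\subset\cE$ be the field of values at $s=s_0$ of those elements of $\cF$ which have no pole there. Then
\[
\trdeg_\K\lim\cF\ge\trdeg_\K\cF-1.
\]
Suppose also that $\cE$ has a $\K$-linear Poisson bracket, extended to $\cE(s)$ with $s$ as a Casimir function. If $\cF$ is involutive, then so is $\lim\cF$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_e$ be a transcendence basis of $\cE$ over $\lim\cF$. These elements are algebraically independent over $\cF$. Otherwise we could divide a relation by a coefficient of lowest order at $s_0$, put $s=s_0$, and obtain a nontrivial relation over $\lim\cF$. Hence
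\[
\trdeg_\K\cF+e\le\trdeg_\K\cE(s)=\trdeg_\K\lim\cF+e+1.
\]
The last assertion holds because the bracket commutes with evaluation at $s_0$.
\end{proof}

\subsection{NLS case}
\begin{theorem}\label{thm:NLS}
For every type $\tau$, the maps $\cT_\sigma$ of $X_\tau$ are symplectic and have $|\tau|$ common rational invariants which are independent and in involution. In particular, for any types $\tau_1,\dots,\tau_\ell$, the transfer maps of the chain $X_{\tau_1}\times\dots\times X_{\tau_\ell}$ are Liouville integrable with respect to the product symplectic structure.
\end{theorem}
\begin{proof}
The maps are symplectic by Proposition \ref{prop:Poisson}(1). For $g\in H$, consider the twisted maps
\begin{equation}\label{twisted}
\cT_\sigma^g:AB\longmapsto B\,gAg^{-1}.
\end{equation}
They preserve the functions $\chi_j(L(z)g)$, since $\chi_j(BgA)=\chi_j(ABg)$. Take $g=h_s$, choose distinct unmarked points $z_1,z_2,\dots$, and put
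\[
F_{jl}(s)=\omega_j(h_s)^{-1}\chi_j\big(L(z_l)h_s\big),\qquad1\le j\le r,\quad1\le l\le m_j.
\]
On a weight space of weight $\omega_j-\sum k_i\alpha_i$, the operator $\omega_j(h_s)^{-1}h_s$ acts as $s^{2\sum k_i}$. So $F_{jl}$ is a polynomial in $s$ with $F_{jl}(0)=\Delta_j(L(z_l))$. By \eqref{L0}, these values determine the polynomials $\prod_l(z-w_{jl})$, and thus they are functionally independent. Consequently the $|\tau|$ functions $F_{jl}(s)$ are independent for generic $s$.

Let $\cE=\C(X_\tau)$, and let $\cF\subset\cE(s)$ be generated by $s$ and the $F_{jl}(s)$. This field has transcendence degree $|\tau|+1$, and it is involutive by Proposition \ref{prop:Poisson}(3). By Lemma \ref{lem:limit} with $s_0=1$, the field $\lim\cF$ is involutive and has transcendence degree at least $|\tau|$.

Every $F\in\cF$ satisfies $F(\cT_\sigma^{h_s}L,s)=F(L,s)$. For generic $L$, the point $\cT_\sigma^{h_s}L$ depends regularly on $s$ at $s=1$, where it equals $\cT_\sigma L$. The map $\cT_\sigma$ is dominant, so we may put $s=1$ whenever $F$ has no pole there. Thus $\lim\cF$ consists of invariants of all the $\cT_\sigma$.
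\end{proof}

\subsection{DNLS case}
We use two conditions on a type:
\begin{itemize}
\item[(a)] $\alpha(c)=1$ for every root $\alpha$ of $\fn_+$ with $\alpha(\nu_\infty)=0$;
\item[(b)] $\alpha(\nu_0)>0$ for every root $\alpha$ of $\fn_+$.
\end{itemize}
Condition (a) generalises the normalisation of the constant term of the Darboux matrices in \cite{KRP}. By dominance, it is preserved under sums of types.

\begin{theorem}\label{thm:DNLS}
Let $\tau$ satisfy (a) and (b), and let $d$ be the number of roots of $\fn_+$ with $\alpha(\nu_\infty)=0$. Consider the maps $\cT_\sigma$ of $\widehat X_\tau$ for all splittings $\tau=\sigma+\sigma'$ into types satisfying (a). They preserve a rational Poisson bracket of rank $2|\tau|-2d$, and they have $|\tau|+d$ common rational invariants which are independent and in involution.

In particular, the transfer maps of $\widehat X_{\tau_1}\times\dots\times\widehat X_{\tau_\ell}$ are Liouville integrable if each $\tau_i$ satisfies (a) and their sum satisfies (b).
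\end{theorem}
\begin{proof}
Write $N=N_+=N_0\times N_1$, where $N_0$ corresponds to the $d$ roots with $\alpha(\nu_\infty)=0$ and $N_1$ to the others. By dominance and (a), the group $N_0$ commutes with $\gamma_\infty$ for each of $\tau$, $\sigma$ and $\sigma'$.

\smallskip
\emph{Step 1: passage to a quotient.} Let $Y_\tau=\{Ln:L\in X_\tau,\ n\in N\}\cong X_\tau\times N$. Comparing the definitions, we see that
\[
\widehat X_\tau=\{\cM\in Y_\tau:\cM_+(0)\in M\}.
\]
We have $\Ad_{\gamma_\infty}\xi=\xi$ for $\xi\in\operatorname{Lie}N_0$, and $\Ad_{\gamma_\infty}^{-1}\xi\in\fk_\infty$ for $\xi\in\operatorname{Lie}N_1$. Also $\Ad_k\xi-\xi\in\fk_\infty$ for $k\in K_\infty$. So Lemma \ref{lem:tangent} applies to $[\xi,L]$ in the first case and to $\xi L$ in the second. Hence conjugation by $N_0$ and left multiplication by $N_1$ are rational actions on $X_\tau$, defined near the identity at every point. It follows that $N$ acts rationally on $Y_\tau$ from both sides. The same holds for $Y_\sigma$ and $Y_{\sigma'}$.

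The map
\[
N_1\times X_\tau\times N_0\dashrightarrow Y_\tau,\qquad(n_1,L,n)\mapsto n_1^{-1}(Ln)n_1=(n_1^{-1}L)nn_1,
\]
is birational. It identifies the fields of conjugation invariants,
\[
\mathcal Q:=\C(Y_\tau)^N=\C(X_\tau\times N_0)^{N_0}.
\]
We give $X_\tau\times N_0$ the bracket of $X_\tau$, with the coordinates of $n$ as Casimir functions. By Proposition \ref{prop:Poisson}(2), the field $\mathcal Q$ is closed under this bracket.

Next we claim that the map
\begin{equation}\label{slice}
N\times\widehat X_\tau\dashrightarrow Y_\tau,\qquad(g,\cM)\mapsto g^{-1}\cM g,
\end{equation}
is dominant and generically finite. By \eqref{product}, $(g^{-1}\cM g)_+=\cM_0^{-1}C_+\cM_0\cM_+g$ with $C=g^{-1}\cM_-$. By (b), its value at $z=0$ lies in $Mg$. This value determines $g$, so \eqref{slice} is generically injective. The dimensions agree, and the claim follows.

Therefore restriction embeds $\mathcal Q$ in $\C(\widehat X_\tau)$, and this field extension is finite. Derivations extend uniquely to finite extensions, so the bracket extends uniquely to $\widehat X_\tau$. Moreover, $N_0$ acts on $X_\tau\times N_0$ with generically finite stabilisers.

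\smallskip
\emph{Step 2: the transfer maps on the quotient.} By Proposition \ref{prop:mult}, a generic element of $Y_\tau$ factorises as $AB$ with $A\in Y_\sigma$ and $B\in Y_{\sigma'}$. The factors are unique up to $(Ag',g'^{-1}B)$ with $g'\in N$. So $AB\mapsto BA$ induces an automorphism of $\mathcal Q$.

For $L=AB\in X_\tau$ with $A\in X_\sigma$, and for $n\in N_0$, this rule sends $Ln=A(Bn)$ to $(B\,nAn^{-1})n$. In the notation of \eqref{twisted}, it acts on $X_\tau\times N_0$ by
\[
(L,n)\longmapsto(\cT_\sigma^nL,n).
\]
This map is Poisson by Proposition \ref{prop:Poisson}, and it commutes with the action of $N_0$.

Now let $\hat A\in\widehat X_\sigma$ and $\hat B\in\widehat X_{\sigma'}$. The pairs $(g^{-1}\hat Ag',g'^{-1}\hat Bg)$ with $g,g'\in N$ are dense in $Y_\sigma\times Y_{\sigma'}$. Indeed, their products are dense in $Y_\tau$ by \eqref{slice} and Proposition \ref{prop:mult}, and $g'$ sweeps out the fibres of multiplication. The two products of such a pair are $N$-conjugate to $\hat A\hat B$ and $\hat B\hat A$. So the map $\cT_\sigma$ of $\widehat X_\tau$ restricts on $\mathcal Q$ to the automorphism just described. It is Poisson because the extension of the bracket is unique.

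\smallskip
\emph{Step 3: the moment map.} For a root vector $\xi\in\operatorname{Lie}N_0$ of weight $\alpha$, put $J_\xi(L)=(\xi,L_-^{(1)})$, where $L_-=1+L_-^{(1)}/z+\dots$ at infinity. Let $\psi(g)=(\xi,\log g_-)$. Then $z'\psi(L(z'))\to J_\xi$ as $z'\to\infty$.

Multiplying $L$ by $e^{t\eta}$ on the left, respectively on the right, changes $L_-$ to first order by
\[
L_-^{-1}\delta L_-=\pi_-\Ad_{L_-}^{-1}\eta,\qquad\text{respectively}\qquad L_-^{-1}\delta L_-=\Ad_{L_0}\pi_-\Ad_{L_+}\eta.
\]
Here $\pi_-$ is the projection onto $\operatorname{Lie}U_-$. As $z'\to\infty$ we have $L_\pm\to1$. The operator $\Ad_{L_0}$ stays bounded on $\operatorname{Lie}U_-$ and tends to $1$ on $\fg_{-\alpha}$. Hence both gradients of $\psi$ tend to $\xi$, and \eqref{Ham} gives $\{J_\xi,L\}=[\xi,L]$. Thus $J_\xi$ generates conjugation by $e^{t\xi}$.

These flows commute, so $\{J_\xi,J_{\xi'}\}$ is a constant. It has nonzero weight under conjugation by $H$, so it vanishes. In particular, each $J_\xi$ is $N_0$-invariant. All of this also holds on $X_\sigma$ and $X_{\sigma'}$.

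The first formula in \eqref{product} gives $J_\xi(AB)=J_\xi(A)+J_\xi(B)$, because $C_-^{(1)}=B_-^{(1)}$ and $\Ad_{A_0}\to1$ on $\fg_{-\alpha}$. Therefore $J_\xi$ is an invariant of $\cT_\sigma^n$.

Let $\xi_1,\dots,\xi_d$ be a basis of root vectors and $J_i=J_{\xi_i}$. The generic $N_0$-orbits are isotropic and have dimension $d$. So the bracket on $\mathcal Q$, and hence on $\widehat X_\tau$, has rank $2|\tau|-2d$.

\smallskip
\emph{Step 4: the invariants.} Let $\K=\C(N_0)$ and $\cE=\K(X_\tau)$. Call a field $\K\subset\cK\subset\cE$ \emph{complete} if it is involutive, consists of invariants of all the $\cT_\sigma^n$, and satisfies $\trdeg_\K\cK\ge|\tau|$.

A complete field exists. To see this, repeat the proof of Theorem \ref{thm:NLS} over $\K$ with $g=nh_s$ in place of $h_s$. The values at $s=0$ are unchanged because $\Delta_j(Ln)=\Delta_j(L)$, and at $s=1$ we obtain the maps $\cT_\sigma^n$.

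We show by induction that there is a complete field containing $J_1,\dots,J_d$. Suppose that $\cK$ is complete and contains $J_1,\dots,J_{i-1}$. Let $\phi_s:\cE\to\cE(s)$ be the pull-back under conjugation by $e^{s\xi_i}$. It is Poisson, commutes with the $\cT_\sigma^n$, and fixes all the $J$'s. Taking limits at $s_0=\infty$, put
\[
\cK'=\lim\phi_s(\cK)\ \subset\ \cK''=\lim\big(\phi_s(\cK)(s)\big).
\]
Both fields are involutive, consist of invariants, and contain $J_1,\dots,J_{i-1}$. By Lemma \ref{lem:limit}, their transcendence degrees over $\K$ are at least $|\tau|-1$ and $|\tau|$, respectively.

The elements of $\cK'$ are limits along the flow of $J_i$. They are therefore constant along this flow, and so they commute with $J_i$. If $J_i$ is transcendental over $\cK'$, then $\cK'(J_i)$ is complete. Otherwise $J_i$ is algebraic over $\cK''$, so it commutes with $\cK''$, and $\cK''(J_i)$ is complete. This finishes the induction.

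A complete field containing all the $J_i$ is fixed by $N_0$, so it lies in $\mathcal Q$. Its transcendence degree over $\C$ is at least $|\tau|+d$. This is the number required for dimension $2|\tau|$ and rank $2|\tau|-2d$.
\end{proof}

\begin{remark}\label{rem:b}
Condition (b) was used only to prove that \eqref{slice} is dominant. It may be replaced by that property.
\end{remark}

\section{Explicit maps}
Suppose that $\alpha(\nu_\infty)>0$ for all roots of $\fn_+$. Conjugation by $z^\mu$ takes the NLS groups $K_0^+$, $K_\infty^+$ to the DNLS ones. Hence
\begin{equation}\label{hat}
L\longmapsto\hat L=Lz^{-\mu}
\end{equation}
is a bijection from $X_\tau$ to the DNLS variety whose type has $\nu_0+\mu$ and $\nu_\infty-\mu$ in place of $\nu_0$ and $\nu_\infty$. This type satisfies (b). For $z=\lambda^{-2}$, the matrix $\lambda^\mu\hat L\lambda^{-\mu}$ has the $\mathbb Z_2$-symmetric form used in \cite{KRP}.

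\subsection{Hermitian symmetric spaces}
Let $\mu^*$ be the dominant Weyl conjugate of $-\mu$, and let $a\in\C^*$. We consider two types:
\begin{align*}
&\text{regular, with matrices }L_1(\mathbf x;a):&&\nu_\infty=\mu,\quad\nu_{-a}=\mu^*,\quad c=1;\\
&\text{degenerate, with matrices }L_2(\mathbf x;a):&&\nu_\infty=\mu+\mu^*,\quad c=(-a)^{-\mu^*}.
\end{align*}
Both have $|\tau|=2\rho(\mu)=\dim\fn_+$, where $2\rho$ is the sum of the positive roots. Their images under \eqref{hat} satisfy (a) and (b). Theorems \ref{thm:YB}, \ref{thm:NLS} and \ref{thm:DNLS} now give the following.

\begin{corollary}\label{cor:Herm}
For every Hermitian symmetric space, the Lax triples $(L_1,L_2,L_1)$ and $(\hat L_1,\hat L_2,\hat L_1)$ define birational parametric entwining Yang--Baxter maps $(S_{a,b},R_{a,b},T_{a,b})$ of dimension $4\dim\fn_+$. Each of these maps is Liouville integrable. So are the transfer maps of every chain formed from $L_1$ and $L_2$, or from $\hat L_1$ and $\hat L_2$.
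\end{corollary}

For the two exceptional spaces, of types $E_6$ and $E_7$, the maps have dimensions $64$ and $108$.

\begin{proposition}
A generic regular matrix has the form $L_1(\mathbf x;a)=e^{x_1}(z+a)^\mu e^{x_2}$, and $x_1\in\fn_+$, $x_2\in\fn_-$ are birational coordinates. Write $e^{y_2}e^{x_1}=e^pge^q$ with $p\in\fn_+$, $g\in M$, $q\in\fn_-$. Then the NLS map $R_{a,b}$ is
\begin{equation}\label{RHerm}
u_1=y_1-(a-b)p,\qquad u_2=y_2,\qquad v_1=x_1,\qquad v_2=x_2+(a-b)q.
\end{equation}
\end{proposition}
\begin{proof}
The coset $LK_{-a}$ lies in the $K_{-a}$-orbit of $(z+a)^\mu K_{-a}$, which is isomorphic to $G/MN_-$. The resulting map $X_\tau\to G/MN_-$ is a submersion, since $\nabla\psi$ in \eqref{Ham} is arbitrary. So for generic $L$ we have $LK_{-a}=e^{x_1}(z+a)^\mu K_{-a}$ with $x_1\in\fn_+$.

The matrix $(z+a)^{-\mu}e^{-x_1}L$ is then regular on $\C$. At infinity it lies in $N_-K_\infty$, because $e^{-x_1}L\in K_\infty z^\mu K_\infty$ and $z^{-\mu}K_\infty z^\mu\subset N_-K_\infty$. Hence it is a constant $e^{x_2}\in N_-$. The map $L\mapsto(x_1,x_2)$ is injective and the dimensions agree, so it is birational.

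Finally, under \eqref{RHerm}, both sides of \eqref{Lax} are equal to
\[
e^{y_1+(z+b)p}\,(z+a)^\mu(z+b)^\mu g\,e^{x_2+(z+a)q}.\qedhere
\]
\end{proof}

Formula \eqref{RHerm} is the Yang--Baxter form of Adler's superposition principle for Jordan NLS systems \cite{Adl}. For related lattices of Toda type, see \cite{ASY}.

\subsection{Vector entwining maps}
Let $G=GL_{r+1}$ and $\mu=(1,0,\dots,0)$. Let $x_0$ be a scalar, $x_1$ a row vector and $x_2$ a column vector of length $r$. A bar denotes the last component of a vector, and $E=\diag(1,\dots,1,0)$. The two families are
\begin{align*}
L_1(\mathbf x;a)&=\begin{pmatrix}z+x_0&x_1\\x_2&1\end{pmatrix},\quad x_0=a+x_1x_2;&
L_2(\mathbf x;a)&=\begin{pmatrix}z+x_0&x_1\\x_2&E\end{pmatrix},\quad\bar x_1\bar x_2=a.
\end{align*}
To identify $L_2$, note that $\det L_2=-a$ and $\Delta_j=z+x_0-\sum_{i<j}(x_1)_i(x_2)_i$ for $j\le r$. Also $(L_2)_\pm\to1$ at infinity. So a generic $L_2$ satisfies (i) and (ii) for the degenerate type, and the family has the full dimension $2r$.

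The maps are found by comparing the coefficients of $z$ in \eqref{Lax}. In the NLS case all three have $u_2=y_2$ and $v_1=x_1$, and the remaining components are:
\begin{align*}
S_{a,b}:&\quad\theta=\bar y_1/\bar x_1,&&u_0=y_0+\theta,\quad v_0=x_0-\theta,\quad u_1E=y_1-\theta x_1,\quad v_2=Ex_2+\theta y_2;\\
R_{a,b}:&\quad\theta=\frac{a-b}{1+x_1y_2},&&u_1=y_1-\theta x_1,\quad v_2=x_2+\theta y_2;\\
T_{a,b}:&\quad\theta=\bar x_2/\bar y_2,&&u_0=y_0-\theta,\quad v_0=x_0+\theta,\quad u_1=y_1E+\theta x_1,\quad Ev_2=x_2-\theta y_2.
\end{align*}
In the DNLS case all three have $u_0=y_0/\theta$, $u_2=y_2/\theta$, $v_0=\theta x_0$ and $v_1=\theta x_1$, and the remaining components are:
\begin{align*}
S_{a,b}:&\quad\theta=\frac{\bar x_1+\bar y_1}{\bar x_1},&&u_1E=y_1+(1-\theta)x_1,&&v_2=Ex_2+(1-\theta^{-1})y_2;\\
R_{a,b}:&\quad\theta=\frac{b-x_1y_2}{a-x_1y_2},&&u_1=y_1+(1-\theta)x_1,&&v_2=x_2+(1-\theta^{-1})y_2;\\
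T_{a,b}:&\quad\theta=\frac{\bar y_2}{\bar x_2+\bar y_2},&&u_1=y_1E+(1-\theta)x_1,&&Ev_2=x_2+(1-\theta^{-1})y_2.
\end{align*}
In both cases, the component $\bar u_1$ of $S_{a,b}$ is fixed by $u_0=a+u_1u_2$, and the component $\bar v_2$ of $T_{a,b}$ by $v_0=b+v_1v_2$.

The maps $R_{a,b}$ are the vector maps of \cite{KRM}. For $r=1$ the two triples are those of \cite{KRP}, up to the names of the variables. By Corollary \ref{cor:Herm}, all six maps and their transfer maps are Liouville integrable for every $r$.

\begin{remark}
The spectrum of the monodromy matrix cannot give this result. For $R_{a,b}$ it is $GL_r$-invariant, so it depends only on $x_1x_2$, $x_1y_2$, $y_1x_2$ and $y_1y_2$. At least $2r$ invariants are needed.
\end{remark}

\begin{remark}
Our DNLS bracket differs from the one given for $S_{a,b}$ in the arXiv version of \cite{KRP}, which is not preserved by that map. In our notation, with $r=1$, that bracket has $\{x_1,y_1\}=x_1y_1$ and $\{x_2,y_1\}=-x_2y_1$. But $v_1=x_1+y_1$ and $u_2=bx_1/(y_1v_1)$ give $\{u_2,v_1\}=+u_2v_1$.

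The integrability asserted there is nevertheless true, by Theorem \ref{thm:DNLS}. An invariant symplectic form is
\[
d(x_1+y_1)\wedge d(x_2+y_2)+dy_0\wedge d\log y_2,\qquad y_2=b/y_1.
\]
Its invariance follows from the relations $u_2+v_2=y_2$, $u_1=(y_0-a\theta)/y_2$, $v_0=a\theta+v_1x_2$ and $v_2=b/v_1$, since $\theta$ is a function of $v_1y_2$.
\end{remark}

\subsection{The non-involutive DNLS map}
The map of \cite[Section 3.3]{KRP} comes from a Darboux matrix with poles on a generic orbit of the reduction group. After conjugating it by $\diag(\lambda,1)$ and putting $z=\lambda^2$, this matrix becomes
\begin{equation}\label{generic}
1+\frac{2x_1}{z-1}\begin{pmatrix}x_3&-zx_2x_3\\1&-x_2\end{pmatrix}.
\end{equation}
Its determinant is $(z-\kappa)/(z-1)$, where $\kappa=(1+2x_1x_2)(1-2x_1x_3)$. The four-dimensional map is defined by \eqref{Lax} on level sets of $\kappa$. It has the invariants $I_1=x_1+y_1$ and $I_2=(1+2x_1x_2)(1+2y_1y_2)$. The following statement was conjectured in \cite{KRP}.

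\begin{corollary}
For any two values of $\kappa$ different from $0$ and $1$, this map is Liouville integrable, and $I_1$, $I_2$ are in involution with respect to an invariant Poisson bracket of rank two.
\end{corollary}
\begin{proof}
The Gauss decomposition shows that, for fixed $\kappa$, the matrices \eqref{generic} birationally parametrise the DNLS variety with $\nu_1=(1,0)$, $\nu_\kappa=(0,-1)$ and $c=1$. Condition (a) holds, and $d=1$.

The monodromy matrix $\cM$ is lower triangular at $z=0$, and generically its diagonal entries there are distinct. Infinitesimal conjugation by $\fn_+$ therefore changes the entry $\cM_{12}(0)$, which vanishes on $\widehat X_\tau$. So the differential of \eqref{slice} is injective, and that map is dominant. By Remark \ref{rem:b}, Theorem \ref{thm:DNLS} applies with $|\tau|=2$ and $d=1$.

Finally, $\cM_{21}=2I_1/z+O(z^{-2})$, so $I_1$ is a multiple of $J_1$. This is a Casimir function on $\mathcal Q$, and hence on $\widehat X_\tau$. Thus $\{I_1,I_2\}=0$.
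\end{proof}

\section{Conclusions}
We obtained birational entwining Yang--Baxter maps from Darboux matrices of NLS and DNLS type for reductive groups of any rank, and proved that their transfer maps are Liouville integrable for any number of sites. In the NLS case the invariants are limits of the spectral invariants of twisted chains. In the DNLS case a further limit makes them compatible with a unipotent gauge group. The vector problem and the conjecture of \cite{KRP} are special cases.

Three questions remain open:
\begin{enumerate}
\item closed formulas for the invariants, whose existence we proved by taking limits;
\item integrability of the DNLS transfer maps without conditions (a) and (b);
\item an extension to Darboux matrices with a dihedral reduction group.
\end{enumerate}
For the second question, the obstacle in our proof is that without (a) the transfer maps need not preserve the Casimir functions. For the third, one would need a replacement for the coordinates of Proposition \ref{prop:coord}.

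\begin{thebibliography}{99}\small
\bibitem{AKP} P. Adamopoulou, T.E. Kouloukas, G. Papamikos, Reductions and degenerate limits of Yang--Baxter maps with $3\times3$ Lax matrices, arXiv:2501.01210.
\bibitem{AP} P. Adamopoulou, G. Papamikos, Entwining Yang--Baxter maps over Grassmann algebras, arXiv:2311.18673.
\bibitem{Adl} V.E. Adler, Nonlinear superposition principle for the Jordan NLS equation, Phys. Lett. A 190 (1994).
\bibitem{ASY} V.E. Adler, S.I. Svinolupov, R.I. Yamilov, Multi-component Volterra and Toda type integrable equations, Phys. Lett. A 254 (1999).
\bibitem{BFN} A. Braverman, M. Finkelberg, H. Nakajima, Coulomb branches of 3d $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian, Adv. Theor. Math. Phys. 23 (2019).
\bibitem{EP} C. Elliott, V. Pestun, Multiplicative Hitchin systems and supersymmetric gauge theory, arXiv:1812.05516.
\bibitem{FK} A.P. Fordy, P.P. Kulish, Nonlinear Schr\"odinger equations and simple Lie algebras, Commun. Math. Phys. 89 (1983).
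\bibitem{FP} R. Frassek, V. Pestun, A family of $GL_r$ multiplicative Higgs bundles on rational base, arXiv:1808.00799.
\bibitem{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, On a class of representations of the Yangian and moduli space of monopoles, Commun. Math. Phys. 260 (2005).
\bibitem{HM} J. Hurtubise, E. Markman, Elliptic Sklyanin integrable systems for arbitrary reductive groups, Adv. Theor. Math. Phys. 6 (2002).
\bibitem{IR} A. Ilin, L. Rybnikov, On classical limits of Bethe subalgebras in Yangians, arXiv:2009.06934.
\bibitem{KPW} J. Kamnitzer, K. Pham, A. Weekes, Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians, arXiv:2009.11791.
\bibitem{KRK} S. Konstantinou-Rizos, T. Kouloukas, Scalene Yang--Baxter maps and Lax triples, arXiv:2604.27060.
\bibitem{KRM} S. Konstantinou-Rizos, A.V. Mikhailov, Darboux transformations, finite reduction groups and related Yang--Baxter maps, arXiv:1205.4910.
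\bibitem{KRN} S. Konstantinou-Rizos, A.A. Nikitina, Yang--Baxter maps of KdV, NLS and DNLS type on division rings, arXiv:2401.16485.
\bibitem{KRP} S. Konstantinou-Rizos, G. Papamikos, Entwining Yang--Baxter maps related to NLS type equations, arXiv:1907.00019.
\bibitem{Kou} T.E. Kouloukas, Discrete integrable systems associated with relativistic collisions, arXiv:2305.06990.
\bibitem{KP1} T.E. Kouloukas, V.G. Papageorgiou, Entwining Yang--Baxter maps and integrable lattices, arXiv:1006.2145.
\bibitem{KP2} T.E. Kouloukas, V.G. Papageorgiou, Poisson Yang--Baxter maps with binomial Lax matrices, arXiv:1106.0214.
\bibitem{KrR} V. Krylov, L. Rybnikov, Bethe subalgebras in antidominantly shifted Yangians, arXiv:2205.04700.
\bibitem{RV} N. Reshetikhin, A.P. Veselov, Poisson Lie groups and Hamiltonian theory of the Yang--Baxter maps, arXiv:math/0512328.
\bibitem{Skl} E.K. Sklyanin, Some algebraic structures connected with the Yang--Baxter equation, Funct. Anal. Appl. 16 (1982).
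\bibitem{Ves} A.P. Veselov, Yang--Baxter maps and integrable dynamics, Phys. Lett. A 314 (2003).
\bibitem{Zig} S.L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, Funct. Anal. Appl. 16 (1982).
\end{thebibliography}

\end{document}
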